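\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\A{\mathbb A}
\newcommand\EE{\mathbb E}
\newcommand\cO{\mathcal O}
\newcommand\cF{\mathcal F}
\newcommand\fQ{\mathfrak Q}
\newcommand\sq{\mathsf q}
\newcommand\half{\big[\tfrac12\big]}
\newcommand\gys{\sqrt{0^!}}
\newcommand\vir{\operatorname{vir}}
\newcommand\rk{\operatorname{rank}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Br{\operatorname{Br}}
\newcommand\To{\longrightarrow}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newenvironment{rmk}{\medskip\noindent\textbf{Remark}.}{\medskip}

\title[Second Chern classes and integral virtual cycles]{Second Chern classes and integral virtual cycles on Calabi-Yau fourfolds}
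\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The algebraic virtual cycle of a moduli space of sheaves on a Calabi-Yau fourfold is only defined after inverting 2. We show that on a fine moduli space the denominators are controlled by the variation of $c_2$ in the Chow group.

On complete intersection fourfolds this gives a canonical integral virtual cycle, in any rank, whenever $c_2$ is locally constant in the rational Chow group. Bloch's conjecture in codimension two predicts that it always is. Without any such hypothesis we bound the denominators for torsion free sheaves and for surfaces, independently of $\operatorname{ch}_3$ and $\operatorname{ch}_4$, and remove them altogether on local surfaces.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and summary of results}

\noindent\textbf{Overview.}
Let $X$ be a Calabi-Yau fourfold and $M$ an oriented moduli space of sheaves on $X$, of real virtual dimension $2v$. Serre duality makes each obstruction space $\Ext^2(F,F)$ into a quadratic space. Using this, Oh and Thomas \cite{OT1} construct a virtual cycle
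\begin{equation}\label{OT}
[M]^{\vir}\ \in\ A_v(M)\half .
\end{equation}
For projective $M$ they prove \cite{OT2} that its homology class is the image of the integral class of Borisov and Joyce \cite{BJ}. This leaves open whether \eqref{OT} is represented by an \emph{algebraic cycle with integer coefficients}.

The denominators come from the square root Euler class of Edidin and Graham \cite{EG}. For an $SO(2n)$-bundle its definition involves division by $2^{n-1}$, and for a general bundle this cannot be avoided \cite{Fi}. In \eqref{OT} the rank $2n$ is at least the dimension of every obstruction space. No division is needed when the bundle has a maximal isotropic subbundle, which accounts for the cases where the theory reduces to a perfect obstruction theory \cite{CL,OT1}. Edidin and Graham also treat Zariski locally trivial bundles integrally.

We are therefore led to study $\Ext^2(F,F)$ as a quadratic form over the residue field of a \emph{non-closed} point of $M$.

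\medskip\noindent\textbf{Setting.}
Throughout, $X$ is a smooth connected complex fourfold with a trivialisation of $K_X$. It is projective unless we say otherwise. By a \emph{moduli space} we mean a quasi-projective fine moduli scheme $M$ of stable sheaves, ideal sheaves or stable pairs, carrying the obstruction theory of \cite{OT1} or its fixed determinant version; see \cite{BKP} for surfaces. We write $\cF$ for the universal perfect complex on $X\times M$. We assume that the real virtual dimension $2v$ is even, and we fix an orientation. These are needed to define \eqref{OT}; for the existence of orientations see \cite{JU}.

A class in $A_v(M)\half$ is \emph{integral} if it is in the image of $A_v(M)$.

\medskip\noindent\textbf{Witt classes.}
Let $K\supseteq\C$ be a field and $F$ a perfect complex on $X_K$. Denote by
$$
w(F)\ :=\ \big[\Ext^2(F,F)\big]\ \in\ W(K)
$$
the class of the Serre duality form in the Witt group. It turns out to see very little of $F$.

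\begin{mainthm}\label{witt}
There is a homomorphism $\sq\colon A^2(X_K)/2\to W(K)$, natural in $K$, such that every perfect complex $F$ on $X_K$ satisfies
$$
w(F)\ =\ \rk(F)\,h^2(\cO_X)\,\langle1\rangle\ +\ \sq\big(c_2(F)\big).
$$
\end{mainthm}

\noindent\textbf{Integral cycles.}
So if $c_2$ does not move, the obstruction spaces are as close to hyperbolic as their dimension allows. We show that this is enough to remove the denominators from \eqref{OT}.

\begin{mainthm}\label{integral}
Let $M$ be a moduli space on $X$. Suppose one of the following holds.
\begin{enumerate}
\item At every point $m\in M$, with residue field $K$, the class of $c_2(\cF_m)$ in $A^2(X_K)/2$ comes from $A^2(X)$.
\item $H^1(X,\Z/2)=0=\Br(X)[2]$, and $m\mapsto c_2(\cF_m)\in A^2(X)_\Q$ is locally constant on the closed points of $M$.
\end{enumerate}
Then \eqref{OT} has a canonical lift $[M]^{\vir}_\Z\in A_v(M)$.
\end{mainthm}

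The conditions on $X$ in (2) hold for all complete intersections in projective space, by the Lefschetz theorem. The condition on $c_2$ holds if $M$ is rationally chain connected, whatever its singularities and whatever the rank of $\cF$.

For Hilbert schemes of surfaces, and for the stable pairs of \cite{BKP}, $c_2(\cF_m)$ is the underlying 2-dimensional cycle. The hypotheses then concern only the image of $M$ in the Chow variety. If this is finite then (1) holds, on any $X$. If it lies in a rationally chain connected subvariety, such as the closure of the family of complete intersections of a given bidegree, then $c_2$ is constant as in (2). In both cases the curves and points may move arbitrarily.

Conjecturally much more is covered. If $H^2(\cO_X)=0=H^3(X,\Q)$ then Bloch's conjecture in codimension two predicts that
\begin{equation}\label{bloch}
\text{algebraically trivial classes vanish in }A^2(X)_\Q.
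\end{equation}
For complete intersections this is a case of the weak Lefschetz conjecture for Chow groups; see \cite{Par,Vo}. Since $c_2(\cF_m)$ is always locally constant modulo algebraic equivalence, Theorem \ref{integral} gives the following.

\begin{cor}\label{cond}
Suppose $H^1(X,\Z/2)=0=\Br(X)[2]$ and that \eqref{bloch} holds. Then every moduli space on $X$ has a canonical integral virtual cycle.
\end{cor}

\noindent\textbf{Denominators.}
With no hypothesis on $X$, or on the variation of $c_2$, we can still replace $2^{n-1}$ by a constant that is uniform over a whole generating series.

\begin{mainthm}\label{bounded}
Fix a polarisation of $X$ and cohomology classes $\operatorname{ch}_0,\operatorname{ch}_1,\operatorname{ch}_2$. There is an integer $N$ such that $2^N[M]^{\vir}$ is integral for every moduli space $M$ of
\begin{itemize}
\item stable torsion free sheaves, or
\item stable sheaves $G$ of dimension $\le2$, or
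\item complexes $\{\cO_X\to G\}$ with $\dim G\le2$,
\end{itemize}
having these classes and arbitrary $\operatorname{ch}_3,\operatorname{ch}_4$.
\end{mainthm}

\noindent\textbf{Local surfaces.}
On a local surface every compact 2-cycle can be scaled to the zero section, and we get a complete answer. The bundle below need not have a line subbundle; for instance it can be $\Omega_S$.

\begin{mainthm}\label{local}
Let $X$ be the total space of a rank $2$ bundle with determinant $K_S$ over a smooth projective surface $S$. Then every moduli space of compactly supported stable sheaves on $X$ has a canonical integral virtual cycle.
\end{mainthm}

\noindent\textbf{What is not proved.}
We do not settle the integrality problem in general. Corollary \ref{cond} is conditional on \eqref{bloch}, which is open even for the sextic. All our results use a universal family. And we do not compare $[M]^{\vir}_\Z$ with the Borisov-Joyce class modulo anything finer than 2-power torsion.

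\medskip\noindent\textbf{Notation.}
Chow groups have integer coefficients unless indicated. Points are scheme-theoretic points. All fields contain $\C$, so $-1$ is a square and $W(K)$ is killed by 2. We identify $W(\C)=\Z/2$ with its image in $W(K)$.

\section{Cycles on null cones}\label{cones}

Let $E$ be an oriented orthogonal bundle of rank $2n\ge4$ over a quasi-projective scheme $Y$. Let $Q\subset E$ be its null cone, the zero locus of the quadratic form, and write $Q_Z$ for the base change to a $Y$-scheme $Z$. The localised square root Euler class of the tautological section defines
$$
\gys\ \colon\ A_{k+n}(Q_Z)\To A_k(Z)\half .
$$
We use the following properties, from \cite[Section 3]{OT1} and \cite{KP}.
\begin{enumerate}
\item[(a)] $\gys$ commutes with proper pushforward, flat pullback and Gysin maps in $Z$.
\item[(b)] If $V$ is a variety and $\Lambda\subset E_V$ is a positive maximal isotropic subbundle, then $\gys[\Lambda]=[V]$.
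\item[(c)] Suppose $E_Z$ has a positive maximal isotropic subbundle $\Lambda$. Then cosection localisation \cite{KL} gives homomorphisms $A_{k+n}(Q_{Z'})\to A_k(Z')$, with \emph{integer} coefficients, for all closed $Z'\subseteq Z$. They commute with closed embeddings and take $[\Lambda|_V]$ to $[V]$ for each subvariety $V$.
\end{enumerate}

Our plan is to move a cycle of dimension $k+n$ on $Q$ until it lies over a subset of dimension $k$. There the Chow group $A_k$ is free, and everything can be read off at generic points. We start over a field.

\begin{lem}\label{field}
Let $Q_K$ be the null cone of a nondegenerate form of dimension $2n\ge0$ over $K$. Suppose the form has an isotropic subspace $\Lambda$ of dimension $n-a$. Then
\begin{enumerate}
\item $A_j(Q_K)=0$ for $j<n-a$,
\item $2^aA_j(Q_K)=0$ for $j<n$,
\item if $a=0$ and $n\ge2$, then $[\Lambda]$ generates $A_n(Q_K)$.
\end{enumerate}
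\end{lem}

\begin{proof}
Set $b=n-a$. For (1) and (3) we may assume $b\ge1$. Write the form as $\sum_{i=1}^bx_iy_i+q'(z)$ with $\Lambda=\{y=0=z\}$. The open set $\{y\ne0\}\subset Q_K$ is an affine bundle over $(\A^b\setminus0)\times\A^{2a}$, so its Chow groups vanish below dimension $2n-1$. Its complement is $\A^b\times\{q'=0\}$, whose Chow groups vanish below dimension $b$. When $a=0$ this complement is $\Lambda$. So (1) and (3) follow by excision.

An anisotropic form of dimension $\ge2$ becomes isotropic over a quadratic extension. Hence our form becomes hyperbolic over an extension of degree dividing $2^a$. Pulling back to this extension, applying (1) and pushing forward gives (2).
\end{proof}

Say that $E$ has \emph{defect $\le a$} if its fibre at every point of $Y$ has an isotropic subspace of dimension $\ge n-a$ over the residue field. Say that $E$ is \emph{split} if it has defect 0. Both conditions are preserved by base change.

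\begin{prop}\label{move}
Suppose $E$ has defect $\le a$, and let $\xi\in A_{k+n}(Q)$. Then $2^{a^2}\xi$ is pushed forward from $Q_Z$ for some closed $Z\subseteq Y$ of dimension $\le k$.
\end{prop}

\begin{proof}
Suppose a class comes from $Q_Z$ with $\dim Z=d>k$. Over the generic point of each $d$-dimensional component of $Z$ it restricts to an element of
$$
A_j(Q_K),\qquad j=k+n-d<n.
$$
By Lemma \ref{field} this element is zero if $d>k+a$, and is killed by $2^a$ in any case. A class that vanishes on the generic fibre vanishes over a dense open set. So by excision our class, or $2^a$ times it if $d\le k+a$, comes from a closed subset of dimension $\le d-1$.

We repeat until $d\le k$. The factor $2^a$ is used at most $a$ times.
\end{proof}

\begin{cor}\label{denom}
If $E$ has defect $\le a$ then $2^{a^2}\gys\xi$ is integral for all $\xi\in A_{k+n}(Q)$.
\end{cor}

\begin{proof}
By Proposition \ref{move} and (a) it is enough to show that $\gys\xi$ is integral when $Y$ is reduced of dimension $\le k$. Then $A_k(Y)$ is free on the $k$-dimensional components $V$.

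By (a) the coefficient of $[V]$ can be computed after pulling back to any variety $U$ that is \'etale over $Y$ and dominates $V$. Choose $U$ so that $E_U$ has a positive maximal isotropic subbundle $\Lambda$. By Lemma \ref{field}(3) we may shrink $U$ so that $\xi$ pulls back to $\mu[\Lambda]$ with $\mu\in\Z$. By (b) the coefficient is $\mu$.
\end{proof}

When $E$ is split the integral lift can be chosen canonically.

\begin{thm}\label{gysin}
Suppose $E$ is split. There is a unique collection of homomorphisms
$$
\phi_Z\ \colon\ A_{k+n}(Q_Z)\To A_k(Z),
$$
one for each quasi-projective $Y$-scheme $Z$, which commute with proper pushforward and induce $\gys$ on inverting $2$. They commute with the Gysin map to any fibre of a map from $Z$ to a smooth curve.
\end{thm}

\begin{proof}
By Proposition \ref{move} each class in $A_{k+n}(Q_Z)$ comes from a closed subset $Z'$ of dimension $\le k$, and $A_k(Z')$ is torsion free. This proves uniqueness, using only compatibility with closed embeddings.

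For existence, first suppose that $E_Z$ has a positive maximal isotropic subbundle $\Lambda$, and define $\phi_Z$ by (c). By Proposition \ref{move} and Lemma \ref{field}(3), every class can be written
\begin{equation}\label{decomp}
\xi\ =\ \sum_i\mu_i\big[\Lambda|_{V_i}\big]+\xi',
\end{equation}
where $\dim V_i=k$ and $\xi'$ comes from a closed subset $Z''$ of dimension $\le k-1$. Since $A_k(Z'')=0$, both $\phi_Z$ and $\gys$ take $\xi$ to $\sum\mu_i[V_i]$. So $\phi_Z$ lifts $\gys$, and by the first paragraph it is independent of $\Lambda$.

These maps commute with pushforward along any proper map $f$ between two such schemes. Indeed a given class comes from some $Z'$ of dimension $\le k$. The required identity can then be checked in the torsion free group $A_k(f(Z'))$, where it follows from (a).

For general $Z$ let $g\colon G\to Z$ be the projective scheme of positive maximal isotropic subspaces of $E_Z$. A hyperbolic form has rational maximal isotropic subspaces of both signs, since a reflection exchanges them. So $g$ has a rational point over every residue field, which makes $Q_G\to Q_Z$ an envelope. By \cite[Theorem 1.8]{Ki} the sequence
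$$
A_*(Q_{G\times_ZG})\xrightarrow{\ p_{1*}-p_{2*}\ }A_*(Q_G)\xrightarrow{\ g_*\ }A_*(Q_Z)\To0
$$
is exact. The previous case applies to both $G$ and $G\times_ZG$, and shows that $g_*\phi_G$ kills the image of $p_{1*}-p_{2*}$. We may therefore define
$$
\phi_Z(g_*\xi)\ :=\ g_*\phi_G(\xi).
$$
This lifts $\gys$ by (a). It commutes with proper pushforward because the formation of $G$ commutes with base change.

Finally let $b^!$ be the Gysin map to the fibre over a closed point $b$ of a smooth curve. Since $g_*$ is onto, we may assume that $\Lambda$ exists and use \eqref{decomp}. On $[\Lambda|_V]$ both $\phi\,b^!$ and $b^!\phi$ give $b^![V]$. On $\xi'$ they can be compared in $A_{k-1}(Z''_b)$. This group is torsion free, so they agree by (a).
\end{proof}

\section{Witt classes of obstruction spaces}

Until the proof of Theorem \ref{witt} we allow $X$ to be quasi-projective, and all complexes have proper support. The form on $\Ext^2(F,F)$ is composition followed by the Serre duality trace. Recall that if $I$ is an isotropic subspace of a nondegenerate quadratic space, then $I^\perp/I$ has the same Witt class.

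Set $R=K[t]_{(t)}$. The first residue homomorphism \cite[Chapter VI]{Lam}
$$
\partial\ \colon\ W\big(K(t)\big)\To W(K)
$$
takes the generic fibre of a unimodular form over $R$ to its special fibre. In particular it is the identity on $W(K)$.

\begin{lem}\label{spec}
Let $F$ be a perfect complex on $X_R$ with support proper over $R$. Then $w(F|_{t=0})=\partial\,w(F_{K(t)})$.
\end{lem}

\begin{proof}
The complex $P=R\!\Hom(F,F)$ is perfect over $R$. It commutes with base change, as do its product and trace. Let $H^i$ be its cohomology modules, with torsion submodules $T^i$. Serre duality $P\cong P^\vee[-4]$ shows that the form on $H^2/T^2$ is unimodular and that $T^2\cong\Ext^1_R(T^3,R)$. So $T^2$ and $T^3$ have the same number $s$ of cyclic summands.

Base change gives the exact sequence
$$
0\To H^2\otimes K\To\Ext^2\big(F|_{t=0},F|_{t=0}\big)\To\operatorname{Tor}_1^R(H^3,K)\To0.
$$
Thus $H^2\otimes K$ has codimension $s$. It is orthogonal to its $s$-dimensional subspace $I=T^2\otimes K$, so it equals $I^\perp$. Therefore $I^\perp/I=(H^2/T^2)\otimes K$, whose Witt class is $\partial\,w(F_{K(t)})$.
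\end{proof}

\begin{prop}\label{add}
For any exact triangle $F'\to F\to F''$ on $X_K$,
$$
w(F)\ =\ w(F')+w(F'').
$$
\end{prop}

\begin{proof}
Let $\delta\colon F''\to F'[1]$ be the connecting map. The complex $\operatorname{Cone}(t\delta)[-1]$ on $X_R$ has generic fibre $F_{K(t)}$ and special fibre $F'\oplus F''$. So Lemma \ref{spec} gives $w(F)=w(F'\oplus F'')$. In the latter, the summand $\Ext^2(F',F'')\oplus\Ext^2(F'',F')$ is hyperbolic.
\end{proof}

\begin{lem}\label{small}
If $Z\subset X_K$ is a closed point or a smooth projective curve, then $w(\cO_Z)=0$.
\end{lem}

\begin{proof}
For a point, $\Ext^*(\cO_Z,\cO_Z)$ is the exterior algebra of the tangent space $T$ over the residue field. If $0\ne e\in T$ then $e\wedge T\subset\bigwedge^2T$ is isotropic of half the dimension.

For a curve with normal bundle $N$, the local-to-global spectral sequence gives
$$
0\To H^1(N)\To\Ext^2(\cO_Z,\cO_Z)\To H^0\big(\textstyle\bigwedge^2N\big)\To0.
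$$
The spectral sequence is multiplicative and $H^2$ vanishes on a curve, so $H^1(N)$ is isotropic. Since $\bigwedge^2N\cong N^*\otimes K_Z$, it has half the dimension by Serre duality on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{witt}]
By Proposition \ref{add}, $w$ is a homomorphism $K_0(X_K)\to W(K)$. Filter $K_0(X_K)$ by the subgroups $\Phi^i$ of classes supported in codimension $\ge i$. The maps
$$
A^i(X_K)\To\Phi^i/\Phi^{i+1},\qquad[Z]\longmapsto[\cO_Z],
$$
are surjective. For $i=1,2$ they are isomorphisms, with inverses $c_1$ and $-c_2$ \cite[Examples 15.1.5 and 15.3.6]{Fu}.

On a smooth projective variety over a field of characteristic zero, the Chow groups below the middle dimension are generated by smooth subvarieties. This is \cite[Theorem 1.2]{KV}; for curves it goes back to Hironaka. Hence $\Phi^3$ is generated by structure sheaves of closed points and smooth curves. By Lemma \ref{small}, $w$ vanishes on $\Phi^3$.

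Since $2W(K)=0$, it follows that $\sq[Z]:=w(\cO_Z)$ is well defined on $A^2(X_K)/2$. It is natural in $K$ because $w$ is. Now if $F$ has rank $r$ then
$$
[F]-[\det F]-(r-1)[\cO]
$$
lies in $\Phi^2$ and has second Chern class $c_2(F)$. And for any line bundle $L$ the form $\Ext^2(L,L)=H^2(\cO_X)\otimes K$ is defined over $\C$, so $w(L)=h^2(\cO_X)\langle1\rangle$. The formula follows.
\end{proof}

For local surfaces there is a more direct argument.

\begin{prop}\label{locw}
Let $X$ be as in Theorem \ref{local}. Then $w(F)\in W(\C)$ for every compactly supported sheaf $F$ on $X_K$.
\end{prop}

\begin{proof}
Let $p\colon X\to S$ be the projection and $i$ the zero section. Push $F\boxtimes\cO_{\A^1}$ forward by $(x,t)\mapsto(tx,t)$, which is finite on its support. The resulting family has special fibre $i_*p_*F$. Its generic fibre is the image of $F_{K(t)}$ under an automorphism that scales the volume form by the square $t^2$. So Lemma \ref{spec} gives $w(F)=w(i_*p_*F)$.

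By Proposition \ref{add}, $w\circ i_*$ is a homomorphism on $K_0(S_K)$. This group is generated by closed points and line bundles. Points contribute zero by Lemma \ref{small}. A line bundle $L$ extends to $X_K$, so $w(i_*L)=w(i_*\cO_S)\in W(\C)$.
\end{proof}

\section{From closed points to generic points}

If $c_2$ is constant on the closed points of $M$, then at a generic point it is constant only up to torsion. Since $\sq$ takes values in a group killed by 2, that torsion could matter. We control it by the method of Bloch and Merkurjev-Suslin, as in \cite{CTR}.

\begin{prop}\label{torsion}
Suppose $H^1(X,\Z/2)=0=\Br(X)[2]$, and let $K$ be the function field of a complex variety $V$. Then every torsion class in $A^2(X_K)$ lies in $A^2(X)+2A^2(X_K)$.
\end{prop}

\begin{proof}
We use \'etale cohomology with coefficients in $\Z/2$. Let $NH^3\subseteq H^3$ be the subgroup of classes that vanish on a dense open set. There is an exact sequence \cite[Section 3]{CT}, natural in $K$,
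\begin{equation}\label{MS}
0\To H^1(X_K,\mathcal K_2)/2\To NH^3(X_K)\To A^2(X_K)[2]\To0.
\end{equation}
On the image of $\Pic(X)\otimes K^*$ the first map is cup product.

Since $H^1(X)=0$, the K\"unneth formula writes any $u\in NH^3(X_K)$ as
$$
u\ =\ u_0+u_2+u_3\ \in\ H^3(K)\ \oplus\ \big(H^2(X)\otimes H^1(K)\big)\ \oplus\ H^3(X).
$$
Since $\Br(X)[2]=0$ we have $H^2(X)=\Pic(X)/2$. So $u_2$ is in the image of the first map of \eqref{MS}, and $u_0+u_3$ vanishes on a dense open set $U\subseteq X_K$.

The set $X(\C)$ is dense in $X_K$, so it meets $U$. Restricting to such a point gives $u_0=0$. Now spread $U$, and the vanishing of $u_3$ on it, over a dense open subset of $V$. Restricting to a general closed fibre shows that $u_3\in NH^3(X)$. By \eqref{MS} we conclude that $A^2(X_K)[2]$ comes from $A^2(X)[2]$.

Specialisation along a flag of smooth subvarieties through a smooth closed point of $V$ gives a retraction $A^2(X_K)\to A^2(X)$ \cite[Section 20.3]{Fu}. We have shown that its kernel has no 2-torsion. So the torsion in the kernel has odd order, and is therefore divisible by 2.
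\end{proof}

\begin{cor}\label{twoone}
In Theorem \ref{integral}, condition (2) implies condition (1).
\end{cor}

\begin{proof}
Let $m$ be the generic point of a smooth locally closed subvariety $V\subseteq M$, and set $K=\C(V)$. By (2) there is a class $z\in A^2(X)$ such that $c_2(\cF|_{X\times V})-z$ is torsion on every closed fibre over $V$. By the spreading principle of Bloch and Srinivas \cite{BS}, \cite[Section 3.1]{Vo}, it is torsion on $X_K$. Now apply Proposition \ref{torsion}.
\end{proof}

\section{Virtual cycles}

We recall the definition of \eqref{OT} from \cite[Section 4]{OT1}. The obstruction complex $\EE$ of $M$ has a self-dual resolution by vector bundles
\begin{equation}\label{res}
T\To E\To T^*,
\end{equation}
where $E$ is oriented orthogonal of rank $2n$ and $v=\rk T-n$. We use resolutions with $n\ge2$, which can be arranged by adding an acyclic complex and its dual. The intrinsic normal cone of $M$ pulls back to a cone $C\subseteq Q\subset E$ of dimension $\rk T$, and
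$$
[M]^{\vir}\ =\ \gys[C].
$$

At a point $m$ the image $I$ of $T_m$ is isotropic, and $I^\perp/I$ is $\Ext^2(\cF_m,\cF_m)$. In the fixed determinant case it is the trace-free part, whose orthogonal complement $H^2(\cO_X)$ is defined over $\C$. So in both cases
\begin{equation}\label{Ew}
[E_m]\ \equiv\ w(\cF_m)\pmod{W(\C)}.
\end{equation}

\begin{prop}\label{canon}
Suppose that $w(\cF_m)\in W(\C)$ at every point $m\in M$. Then $E$ is split, and the class
$$
[M]^{\vir}_\Z\ :=\ \phi_M[C]\ \in\ A_v(M)
$$
lifts $[M]^{\vir}$ and is independent of the resolution \eqref{res}.
\end{prop}

\begin{proof}
By \eqref{Ew} we have $[E_m]\in W(\C)$. Since $E$ has even rank, it is split. So Theorem \ref{gysin} applies, and only the independence remains.

Let $Q'\subseteq Q$ be the intersection of $Q$ with the kernel of $E\to T^*$, and set $\fQ=[Q'/T]$. We use the following result of Park \cite[Section 1]{Pa}, which builds on \cite{OT1}. Over any quasi-projective base $Z$, the stack $\fQ_Z$ and the composition
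\begin{equation}\label{park}
A_0(\fQ_Z)\To A_{v+n}(Q_Z)\xrightarrow{\ \gys\ }A_v(Z)_\Q
\end{equation}
depend only on the oriented symmetric complex $\EE|_Z$. Here the first map is pullback to $Q'_Z$ followed by pushforward. For $Z=M$ it takes the class of the intrinsic normal cone to $[C]$.

We claim that every class in $A_0(\fQ)$ comes from $\fQ_Z$ for a closed $Z\subseteq M$ of dimension $\le v$. Let $U\subseteq M$ be a locally closed subvariety on which $T\to E$ has constant rank, with kernel $T_0$ of rank $\tau$ and image $I$. Then $I^\perp/I$ is a split orthogonal bundle of rank $2(\tau-v)$. Call its null cone $Q''$. The stack $\fQ_U$ is the quotient of $Q''$ by the trivial action of $T_0$, so
$$
A_0(\fQ_U)\ \cong\ A_\tau(Q'')
$$
by the homotopy property for vector bundle stacks \cite[Proposition 4.3.2]{Kr}. If $\dim U>v$ then $\tau-\dim U<\tau-v$. So by Lemma \ref{field}(1) any given class in this group vanishes after shrinking $U$. The claim follows by excision, as in Proposition \ref{move}.

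Apply the claim to the intrinsic normal cone, and fix a preimage in $A_0(\fQ_Z)$. Each resolution sends it, via $\phi_Z$, to a class in $A_v(Z)$ that pushes forward to $\phi_M[C]$. By \eqref{park} these classes agree in $A_v(Z)_\Q$. Since $A_v(Z)$ is torsion free, they are equal.
\end{proof}

\begin{proof}[Proof of Theorems \ref{integral} and \ref{local}]
In Theorem \ref{integral} we may assume condition (1), by Corollary \ref{twoone}. Then Theorem \ref{witt} and the naturality of $\sq$ give $w(\cF_m)\in W(\C)$ for every point $m$. In Theorem \ref{local} the same holds by Proposition \ref{locw}. So Proposition \ref{canon} applies in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
By \eqref{Ew} and Corollary \ref{denom}, it is enough to represent each $w(\cF_m)$ by a form whose dimension is bounded in terms of $X$, the polarisation $H$ and $\operatorname{ch}_{\le2}$.

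First let $G$ be a sheaf of dimension $\le2$ on $X_K$, whose 2-cycle $\sum\mu_i[Z_i]$ has degree $\le d$. By Theorem \ref{witt},
$$
w(G)\ =\ \sum_{\mu_i\ \mathrm{odd}}w(\cO_{Z_i}).
$$
There are at most $d$ terms. Each $Z_i$ is geometrically reduced, of pure dimension 2 and of degree $\le d$. Such subschemes form a bounded family \cite[Section 2]{Gr}, so $\dim\Ext^2(\cO_{Z_i},\cO_{Z_i})$ is bounded in terms of $d$. This deals with the second type of moduli space. The third follows from
$$
w\big(\{\cO\to G\}\big)\ =\ w(\cO)+w(G).
$$

Now let $F$ be torsion free and geometrically stable. Then $G=F^{**}/F$ has dimension $\le2$, and $w(F)=w(F^{**})+w(G)$. The degree of the 2-cycle of $G$ is
$$
\big(c_2(F)-c_2(F^{**})\big)\cdot H^2.
$$
Since $F^{**}$ is slope semistable, the Bogomolov inequality bounds this from above. So $w(G)$ is bounded as before. Finally, slope semistable reflexive sheaves with fixed rank and $c_1$, and with $c_2\cdot H^2$ bounded above, form a bounded family \cite[Theorem 4.4]{La}. This bounds $\dim\Ext^2(F^{**},F^{**})$.
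\end{proof}

\begin{rmk}
Section \ref{cones} applies to any cycle on the null cone of an orthogonal bundle, and \eqref{Ew} is only needed modulo $W(\C)$. So the integrality statements and the bounds on denominators survive the removal of a trivial orthogonal summand from $E$, which is how reduced virtual cycles are formed in \cite{KP,BKP}.
\end{rmk}

\end{document}
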